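\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\dg}{^\circ}
\newcommand{\up}{\nearrow}
\newcommand{\down}{\searrow}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}

\title{Stubborn Puppies:\\ Tight Bounds for Mobile Beacon Routing on Closed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A human and a puppy are confined to a simple closed curve in the plane, and the
puppy, which is infinitely fast, keeps moving to a local minimum of its distance
to the human. Abrahamsen et al.\ (SoCG 2021) proved that the human can always
catch the puppy. They conjectured that this is in fact easy: that the human never
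needs to turn around, that one fixed routine of four laps always works, and that
an optimal strategy on an $n$-gon has $O(n)$ turning points. We disprove all three
conjectures and determine the true cost. On simple polygons with $n$ vertices,
catching the puppy takes $\Theta(n^2)$ reversals and $\Theta(n)$ laps in the worst
case. No finite or periodic routine works on all polygons, even if the number of
vertices is a fixed constant. On generic smooth curves, both the number of
reversals and the number of laps are unbounded.
\end{abstract}

\section{Introduction}

Your puppy has slipped its leash again. The two of you are stuck on a simple closed
curve, and the puppy dashes along the curve whenever this brings it closer to you
as the crow flies. A friend assures you that there is always some way to catch it.
Should you cancel your plans for the evening?

Michael Biro asked in 2013 whether the puppy can always be caught. Abrahamsen,
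Erickson, Kostitsyna, L\"offler, Miltzow, Urhausen, Vermeulen, and
Viglietta~\cite{puppies} proved that it can, from any starting position, on every
simple polygon and on every generic smooth simple closed curve. Their argument is
topological and says little about the walk it produces. The available evidence
suggested that the walk is very simple. On orthogonal polygons, two laps in one
direction are enough. On other curves one of the two directions can fail, but no
curve was known on which both fail. Abrahamsen et al.\ therefore made three
conjectures.
\begin{enumerate}
\item From every starting position, the human succeeds either by walking only
forward or by walking only backward.
\item The human always succeeds by walking two laps in one direction and then two
laps in the other, without looking at the curve or the puppy.
\item On a polygon with $n$ vertices, an optimal strategy can be stored in $O(n)$
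space, as an initial direction and a list of turning points.
\end{enumerate}
They also asked how far the human may have to walk.

In this paper we show that all three conjectures are false, and we give tight
bounds on both the number of turns and the length of the walk.

\subsection{Related work}

The problem comes from \emph{beacon routing}, in which stationary beacons are
switched on one at a time to pull a point through a polygon~\cite{biro,bikm}.
Kouhestani and Rappaport~\cite{kr} studied a beacon that moves along the boundary
of a polygon and attracts a point in the interior. Abel et al.~\cite{abel} showed
that such a beacon cannot always reach the point.

Later work on the puppy has concerned the \emph{existence} of a strategy on other
kinds of tracks. Brunck, L\"offler, and Silveira~\cite{bls} found a self-crossing
curve with rotation number one on which the puppy cannot always be caught.
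Ockenfels, Okamoto, and Schnider~\cite{oos} showed that it can be caught on every
connected orthogonal plane graph. We know of no earlier lower bound on the
\emph{cost} of a strategy on a simple curve, beyond the examples in~\cite{puppies}
that defeat one direction.

We borrow two ideas from~\cite{puppies}. The first is to view a strategy as a path
in the space of configurations, divided according to the direction in which the
puppy wants to run. The second is the observation that the puppy is never caught on
a space curve that winds twice around a circle; our tracks imitate this
\emph{double loop} in the plane. Lemma~\ref{L:tangle} is a variant of the theorem of
Culberson and Rawlins~\cite{cr} on simple polygons with prescribed angles; see
also~\cite{efkt}.

\subsection{Our results}

We use the model of~\cite{puppies}. The \emph{track} is a simple closed curve of
length $\ell$, parametrized by arc length as an $\ell$-periodic map
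$\gamma\colon\Real\to\Real^2$. The \emph{configuration} $(x,y)$ places the human at
$\gamma(x)$ and the puppy at $\gamma(y)$. It is \emph{stable} if $y$ is a local
minimum of the distance to $\gamma(x)$. In any other configuration, the human stands
still while the puppy runs in a direction that decreases this distance. In a stable
configuration the human may walk either way, and the puppy moves continuously with
its local minimum for as long as that minimum exists.

A \emph{strategy} is a walk made of finitely many \emph{legs}, alternately forward
and backward, separated by \emph{reversals}. It is \emph{successful} if the human
and the puppy meet. A \emph{lap} is a distance of $\ell$.

\begin{theorem}\label{T:tight}
On every simple polygon with $n$ vertices, from every configuration, there is a
successful strategy with $O(n^2)$ reversals and length at most $n$ laps. Both bounds
are tight up to constant factors. For all large $n$, there is a simple polygon with
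at most $n$ vertices and a starting configuration from which every successful
strategy has $\Omega(n^2)$ reversals, and there is another from which every
successful strategy has length $\Omega(n)$ laps.
\end{theorem}

Theorem~\ref{T:tight} already refutes the three conjectures. The second conjecture
cannot be rescued by a longer routine, or by repeating the routine, even on polygons
of constant size.

\begin{theorem}\label{T:oblivious}
There is an integer $n_0$ with the following property. For every $\delta>0$ there is
a simple polygon with $n_0$ vertices and a starting configuration from which every
successful strategy has two reversals separated by a leg shorter than $\delta$ laps.
In particular, every finite list of legs, prescribed in laps, fails on some
$n_0$-gon no matter how often it is repeated.
\end{theorem}

The lower bounds do not depend on corners or degeneracies.

\begin{theorem}\label{T:smooth}
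For every $r$ there is a generic smooth simple closed curve and a starting
configuration from which every successful strategy has at least $r$ reversals and
length at least $r$ laps.
\end{theorem}

The upper bounds follow quickly from the theorem of Abrahamsen et al. We prove them
in Section~\ref{S:warmup}, where we also introduce our two tools, \emph{fences} and
\emph{gates}. In Section~\ref{S:track} we construct a family of polygons, and in
Section~\ref{S:fences} we build fences that keep the puppy away from the human on
these polygons. In Section~\ref{S:count} we count the reversals needed to get past
the fences and derive all three theorems. The lower bounds use no outside results.

\section{Warmup: upper bounds, fences, and gates}\label{S:warmup}

\subsection{Upper bounds}

\begin{proposition}\label{P:upper}
On a simple polygon with $n$ vertices, the human can catch the puppy with at most
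$2n^2$ reversals, walking at most $n$ laps.
\end{proposition}

\begin{proof}
Work modulo $\ell$. In a stable configuration, the puppy is at the point of some
edge that is closest to the human. Hence each position of the human belongs to at
most $n$ stable configurations. Now fix a half-open edge for the human, and a vertex
or an open edge for the puppy. The corresponding stable configurations form a
possibly empty line segment, on which $y$ is an affine function of $x$. Thus the
stable configurations are partitioned into at most $2n^2$ segments, and the human
can move freely within each of them.

By the main theorem of~\cite{puppies}, some strategy succeeds. It is a finite
sequence of monotone walks along these segments, some of them separated by runs of
the puppy. Whenever two of the walks use the same segment, replace them and
everything between them by one walk along that segment. In the end no segment is
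used twice. There are then at most $2n^2$ reversals, and the human passes each point
at most $n$ times.
\end{proof}

\subsection{Fences}

From now on, configurations are points of $\Real^2$ and are not reduced modulo
$\ell$. A \emph{heading} at $y$ is the direction of an edge containing $\gamma(y)$;
a vertex has two headings. The \emph{line of sight} is the vector
$\gamma(x)-\gamma(y)$. A configuration is \EMPH{forward} if the line of sight has
positive inner product with every heading at $y$. The forward configurations form an
open set, and in any of them the human stands still while the puppy runs forward. So
every strategy traces a continuous path in $\Real^2$ that moves straight up whenever
it is at a forward configuration. Our lower bounds use no other property of the
motion.

A \EMPH{fence} over a closed interval $I$ is an $x$-monotone path that projects onto
$I$, consists of finitely many horizontal and vertical segments, and contains only
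forward configurations. A configuration is \emph{above} a fence if it lies on the
fence or vertically above one of its points.

\begin{lemma}\label{L:fence}
If the configuration is above a fence over $I$, then it stays above that fence for
as long as $x\in I$.
\end{lemma}

\begin{proof}
The configurations above the fence form a closed subset of $I\times\Real$ whose
relative boundary lies in the fence. To leave this set, the path would have to do so
from a point of the fence. There it moves straight up, and so stays in the set.
\end{proof}

We describe a fence as a joint itinerary for the human and an imaginary
\EMPH{marker} at $\gamma(y)$. On a horizontal segment, the marker \emph{waits} while
the human walks forward. On a vertical segment, the marker \emph{runs}, in either
direction, while the human stands still. The positions of the human that make a given
marker position forward form a convex set. So to check a wait, it suffices to check
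the vertices and endpoints of the human's path.

\subsection{Gates}

Let $e$ be an edge of the track, with a chosen direction, and let $N$ be even. Take
orthonormal coordinates $(\xi,\eta)$ with origin at the midpoint of $e$ and with the
$\xi$-axis pointing along $e$. For a very small $\omega>0$, replace $e$ by the path
that starts at the tail of $e$, visits the points
\[
 \bigl(3i\omega,\,(-1)^i\,2\omega\bigr),\quad \bigl(3i\omega,\,(-1)^i\,\omega\bigr)
 \qquad\text{for } i=1,\dots,N,
\]
and ends at the head of $e$. We call this path a \EMPH{gate}, and the line through
$e$ its \emph{axis}; see Figure~\ref{F:gate}. The segment between the two displayed
points is the $i$th \emph{tooth}, and $r_i$ denotes its midpoint, or the parameter
of its midpoint. The other edges are \emph{ramps}. Every ramp is within $45\dg$ of
the direction of $e$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.3]
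\draw[dashed,gray] (-6,0)--(22,0) node[right,black]{axis};
\draw[thick,->] (-4,0)--(3,-2)--(3,-1)--(6,2)--(6,1)--(9,-2)--(9,-1)--(12,2)--(12,1)--(19,0);
\fill (3,-1.5) circle (0.17) node[below right]{$r_1$};
\fill (6,1.5) circle (0.17) node[above right]{$r_2$};
\fill (9,-1.5) circle (0.17) node[below right]{$r_3$};
\fill (12,1.5) circle (0.17) node[above right]{$r_4$};
\end{tikzpicture}
\caption{A gate with four teeth.}
\label{F:gate}
\end{figure}

\begin{lemma}\label{L:gate}
Suppose the human is far from the gate, compared with the length of $e$.
\begin{enumerate}
\item[(a)] If she is on the axis ahead of $e$, then every point of the gate is
forward.
\item[(b)] For odd $i$, the point $r_i$ is forward whenever she has $\eta\ge0$. For
even $i$, it is forward whenever she has $\eta\le0$.
\item[(c)] Suppose the track is oriented against $e$, and she walks behind $e$ along
a zigzag whose vertices have $\eta=(-1)^i\,3\omega$ for $i=N,N-1,\dots,1$. Then there
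is a fence along which the marker crosses the whole gate during this walk.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c) the line of sight is nearly parallel to the axis, in the direction of
travel, so the ramps are forward. An odd tooth lies in the half-plane $\eta<0$ and
heads in the positive $\eta$-direction, and even teeth are symmetric. This gives (a)
and (b). In the opposite orientation, the $i$th tooth is forward when the human has
$(-1)^i\eta>2\omega$. So the marker can cross one tooth at each vertex of the zigzag
and wait on a ramp in between.
\end{proof}

Informally, a gate is a ratchet. The puppy is pulled through it in one go from the
front, but it can only be pulled back one tooth at a time.

\section{A stubborn track}\label{S:track}

Our track consists of four nearly identical copies of a polygonal arc, called the
\emph{spine}, joined at their ends. Whatever the shape of the spine, the puppy can
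shadow the human from two copies away, as on the double loop. The difficulty is at
the ends, where the puppy must get around a hairpin, in either direction. There we
let the puppy fall behind. It stays in a tiny \emph{tangle} near the end while the
human leaves along the spine. The spine winds back and forth around the tangle, first
to steer the puppy through it and then to let the puppy catch up. The result is a
fence on each side of the puppy. Since the puppy can be caught, the fences must have
breaks, but we arrange that every break is at a gate.

The construction depends on an integer $M\ge1$, an even integer $N\ge4$, and a length
$L$. It also uses three small quantities $\e\gg\rho\gg\omega$, each chosen
sufficiently small in terms of everything before it. We describe the left half of
the track, using Cartesian coordinates $(X,Y)$. The right half is built by the same
rules in mirror image.

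Write $\tau=360\dg$ and $u(\theta)=(\cos\theta,\sin\theta)$. A \emph{word} is a
finite sequence of multiples of $10\dg$, called \emph{letters}, in which consecutive
letters differ by at most $10\dg$. Letters are not reduced modulo $\tau$. We write
$\alpha\up\beta$ and $\alpha\down\beta$ for the monotone words from $\alpha$ to
$\beta$ with steps of exactly $10\dg$.

\subsection{The spine}

Let $t_1=10\tau$, $t_2=-10\tau+90\dg$, and $t_3=10\tau+180\dg$. Start with the word
\[
 0\up t_1\down t_2\up t_3\down -30\dg\up 0 .
\]
Its first four monotone pieces are the \emph{stretches}. Each stretch $\nu=1,2,3,4$
has a \emph{range} of length $\tau$, listed in Table~\ref{Tab:gates}. Let $z_\nu$ be
the letter at which the stretch finishes crossing its range. At that letter we insert
$2M$ \emph{round trips}, each of which goes back across the range and returns to
$z_\nu$. The first half of a round trip is its \emph{swing}. The first $M$ round trips
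form the first \emph{group} of the stretch, and the other $M$ form the second group.
Call the resulting word $S$. It has $s=O(M)$ letters.

Let $S^{(i)}$ be obtained from $S$ by moving every letter $i$ steps of $10\dg$ toward
zero, stopping at zero. For $K=378$, all letters of $S^{(K)}$ are zero. Concatenate
these words:
\[
 (w_1,\dots,w_m)=S\,S^{(1)}S^{(2)}\cdots S^{(K)} .
\]
Then $m=O(M)$, and whenever the terms are defined,
\begin{equation}\label{E:shift}
 |w_{j+1}-w_j|\le10\dg \qquad\text{and}\qquad |w_{j+s}-w_j|\le10\dg .
\end{equation}

Put $p_j=100^j\,u(w_j)$ and $q_j=2p_j$. Let $R=\|q_m\|$, and assume $L\ge2R$. The
\EMPH{spine} is the polygonal path
\[
 (-1,0),\ p_1,\ q_1,\ p_2,\ q_2,\ \dots,\ p_m,\ q_m,\ (L,0),
\]
followed by its mirror image in the line $X=L$. The edge $p_jq_j$ is the $j$th
\emph{spoke}, and its letter is $w_j$. The edge $q_{j-1}p_j$ is within $1\dg$ of the
direction $u(w_j)$. Hence the spine turns by at most $11\dg$ at each vertex. From the
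origin to $(L,0)$ it always heads within $11\dg$ of the outward radial direction, so
this part meets every circle about the origin at most once.

\subsection{Strands and passes}

For $k=1,2,3,4$, we define \EMPH{strand} $k$ as follows. Rotate the part of the spine
from $(1,0)$ to $q_m$ about the origin by the angle $k\e$. Extend it horizontally to
the line $X=-1$ at one end and to the line $X=L$ at the other, and add the mirror
image. By the last remark, the four strands are disjoint. Near the origin, strand $k$
is horizontal, at height $\sin k\e$.

At the left end, join strand $1$ to strand $2$ and strand $3$ to strand $4$. At the
right end, join strand $2$ to strand $3$ and strand $1$ to strand $4$. Each joint is a
\emph{hairpin}, a convex arc of size $O(\e)$ that turns by $10\dg$ at each of its
vertices, and we choose the hairpins to be disjoint. The result is a simple polygon;
see Figure~\ref{F:strands}. We call strands $1$ and $3$ \emph{partners}, and likewise
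strands $2$ and $4$. Under either orientation of the track, partners have the same
direction. At each end, partners belong to different hairpins.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \k in {1,2,3,4}{
  \draw[thick] (0,0.4*\k)--(8,0.4*\k);
  \filldraw[fill=white] (0.8,0.4*\k) circle (0.08);
  \filldraw[fill=white] (7.2,0.4*\k) circle (0.08);
  \node at (-0.7,0.4*\k) {\small $\k$};}
\draw[thick] (0,0.4) arc[start angle=270,end angle=90,radius=0.2];
\draw[thick] (0,1.2) arc[start angle=270,end angle=90,radius=0.2];
\draw[thick] (8,0.8) arc[start angle=-90,end angle=90,radius=0.2];
\draw[thick] (8,0.4) arc[start angle=-90,end angle=90,radius=0.6];
\fill (4,0.4) circle (0.06); \node at (4,0.15) {\small human};
\fill (4,1.2) circle (0.06); \node at (4,1.38) {\small puppy};
\end{tikzpicture}
\caption{The track with its spine straightened, and the starting configuration. Open
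circles mark the tangles.}
\label{F:strands}
\end{figure}

In a \EMPH{pass}, the human walks toward an end along one strand, goes around a
hairpin, and walks out along another strand, while the marker does the same on the
two partner strands. The \emph{index} of the pass is the number of the strand on
which the human walks out. Counting both orientations, there are four passes at each
end, one with each index. A pass is \emph{high} if its index is larger than the number
of the marker's incoming strand, and \emph{low} if it is smaller.

The marker uses each hairpin in two passes, one for each orientation. If the hairpin
joins strands $a<b$, these are the \emph{clockwise} pass from $a$ to $b$ and the
\emph{counterclockwise} pass from $b$ to $a$. Their indices are different.

\subsection{Tangles}

\begin{lemma}\label{L:tangle}
Let $\varphi_1,\dots,\varphi_r$ be a word with $\varphi_1=\varphi_r$ whose consecutive
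letters are distinct. There is a simple polygonal path whose $i$th edge has direction
$u(\varphi_i)$ and whose first and last edges are unbounded.
\end{lemma}

\begin{proof}
If $r=1$, take a line. Otherwise the word has an interior extremum, so it contains
consecutive letters $\varphi,\ \varphi\pm10\dg,\ \varphi$. Replace them by the single
letter $\varphi$, and realize the shorter word by induction. Cut the corresponding
edge, insert a new edge with direction $u(\varphi\pm10\dg)$, and translate the rest of
the path. Nonadjacent edges were at positive distance from each other, so the path
stays simple if the new edge is short enough.
\end{proof}

Fix a hairpin joining strands $a<b$. We will modify these two strands near the origin
so that the headings met in the clockwise pass spell the word
\begin{equation}\label{E:cw}
 180\dg\ [\,\down 80\dg\,]\ \up\ 11\tau\ \down\ V\ \up\ 11\tau+180\dg\ \down\
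 [\,-100\dg\up\,]\ 0 .
\end{equation}
Here $V=t_2-90\dg$ if the clockwise pass has the smaller index, and $V=t_2+90\dg$
otherwise. The bracketed parts are \emph{notches}. The first is present exactly when
the clockwise pass is high, and the second exactly when the counterclockwise pass is
high. To label the same edges for the counterclockwise pass, we reverse the word and
subtract $180\dg$, which gives
\begin{equation}\label{E:ccw}
 -180\dg\ [\,\down -280\dg\,]\ \up\ 11\tau\ \down\ V-180\dg\ \up\ 11\tau-180\dg\ \down\
 [\,-100\dg\up\,]\ 0 .
\end{equation}
So each pass begins with a notch exactly when it is high. In either word, the four long
monotone pieces are the \emph{branches}. They are separated by a \emph{peak}, the
\emph{valley}, and a second peak. Branch $\nu$ of one pass is branch $5-\nu$ of the
other.

The marker will traverse branch $\nu$ while the human traverses stretch $\nu$. To match
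their letters, we give each pass the \EMPH{offsets} $o_0,\dots,o_4$ in
Table~\ref{Tab:offsets}. The following facts can be read off from the table.
\begin{itemize}
\item The first letter of the pass is $o_0+180\dg$ if it is high and $o_0-180\dg$ if it
is low.
\item The peaks have letters $t_1+o_1$ and $t_3+o_3$.
\item The valley has letter $t_2+o_2-90\dg$ in the pass with the smaller index, and
$t_2+o_2+90\dg$ in the other pass.
\item We have $o_\nu-o_{\nu-1}=\pm n_\nu\tau$ with $n_\nu\in\{0,1,2\}$, where the sign is
$+$ for the ascending stretches and $-$ for the descending ones. Also $n_2\ge1$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c|c|c}
pass & $o_0$ (high / low) & $o_1$ & $o_2$ (smaller / larger index) & $o_3$ & $o_4$\\ \hline
clockwise & $0$ / $\tau$ & $\tau$ & $0$ / $0$ & $\tau$ & $0$\\
counterclockwise & $-\tau$ / $0$ & $\tau$ & $0$ / $-\tau$ & $0$ & $0$
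\end{tabular}
\caption{The offsets of a pass.}
\label{Tab:offsets}
\end{table}

Each pass has $n_\nu$ \emph{gate edges} on its branch $\nu$. For $1\le j\le n_\nu$, the
$j$th of them is the edge with letter $z_\nu+o_{\nu-1}\pm(j-1)\tau$, with the same sign
as above. We assign it to the $j$th group of stretch $\nu$. From the point of view of a
pass, the gate edges of the other pass through the same hairpin are \emph{foreign}.
Table~\ref{Tab:gates} lists all letters that can occur.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$\nu$ & range & $z_\nu$ & own gate edges among & foreign gate edges among\\ \hline
1 & $[\tau,2\tau]$ & $2\tau$ & $\tau,\ 2\tau$ & $8.5\tau$\\
2 & $[8\tau,9\tau]$ & $8\tau$ & $9\tau,\ 8\tau$ & $-8.5\tau$\\
3 & $[-9\tau,-8\tau]$ & $-8\tau$ & $-9\tau,\ -8\tau$ & $8.5\tau,\ 9.5\tau$\\
4 & $[8\tau,9\tau]$ & $8\tau$ & $9\tau$ & $2.5\tau,\ 1.5\tau$
\end{tabular}
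\caption{The range of stretch $\nu$, and the letters of the gate edges on branch $\nu$.}
\label{Tab:gates}
\end{table}

We now realize the word~\eqref{E:cw}. The letters $180\dg\down0$ of its second branch
are already present, as the hairpin and the two adjacent edges. The part up to this
$180\dg$ starts and ends with $180\dg$, and the part from this $0$ onward starts and
ends with $0$. Realize these two parts by Lemma~\ref{L:tangle}. The two paths do not
depend on $\e$, so they stay simple if we make the following small changes of
direction.
\begin{itemize}
\item Rotate each gate edge of the pass with index $k$ by $k\e$.
\item Rotate the valley by $(k+\bar k)\e/2$, where $k$ and $\bar k$ are the indices of
the two passes.
\end{itemize}
Shrink the two paths until their bounded edges lie within distance $\rho$ of
$(0,\sin a\e)$ and $(0,\sin b\e)$, respectively. Splice them into strands $a$ and $b$ in
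place of the horizontal edges there, tilting their first and last edges by $O(\rho)$.
These are the \EMPH{tangles}. All their bounded edges lie within distance $5\e$ of the
origin.

\subsection{Tolls and drivers}

Consider a gate edge of the pass with index $k$. Its axis passes within $5\e$ of the
origin, and it is parallel to all spokes of strand $k$ whose letters are multiples of
$180\dg$. Each of the $M$ swings in its group contains three such spokes: the first, the
middle, and the last. On strand $k$, translate these spokes onto the axis. They move by
at most $5\e$, which is far less than the distance between the strands at those radii.

Now each of these swings starts on the axis ahead of the gate edge, goes around it on
one side, follows the axis behind it, and returns on the other side to the axis ahead.
The middle spoke is called a \EMPH{toll}; its length is at least $100$. Replace the gate
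edge by a gate with $N$ teeth, choosing the $\eta$-axis so that each swing has
$\eta\ge0$ up to the end of its toll and $\eta\le0$ from the start of its toll onward.

Finally, consider a foreign gate with letter $\varphi$ on branch $\nu$ of the pass with
index $k$, and let $\theta=\varphi-o_\nu$. By the two tables, stretch $\nu$ runs
monotonically through the letter $\theta$ after its round trips. So strand $k$ crosses
the axis of this gate, far from the gate and on the side toward which this pass
travels. The axis has direction $\theta+\bar k\e$ and passes within $5\e$ of the origin,
so it misses the spoke with letter $\theta$, which has direction $\theta+k\e$. Hence the
crossing is at an interior point of an adjacent edge, at an angle smaller than $12\dg$.

Replace a piece of length $\rho$ of that edge by three edges, the middle one very short
and on the axis, and the other two nearly parallel to the old edge. Then replace the
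middle edge by a zigzag as in Lemma~\ref{L:gate}(c). This zigzag is the \EMPH{driver} of
the gate. All the new edges are within $15\dg$ of the direction of the old edge.

This completes the track. There are $O(1)$ tangles, gates, and drivers, so it is a simple
polygon with $O(M+N)$ vertices, and the number of vertices does not depend on $L$. Its
length is between $8L$ and $9L$. In the \emph{starting configuration}, the human is on
strand $1$ and the puppy is on strand $3$, both at $X=L$. This configuration is stable,
and we choose its coordinates so that $x<y<x+\ell$.

\section{Fencing in the puppy}\label{S:fences}

Fix either orientation of the track. We describe an itinerary that takes the human and
the marker through one pass after another. A pass \emph{begins} with the human at
$X=-1/2$ and the marker at $X=1/2$, both on their incoming strands. It \emph{ends} with
the human at the outer end of the $s$th spoke and the marker at $X=1/2$, both on their
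outgoing strands.

\subsection{Between the ends}

\begin{lemma}\label{L:travel}
There is a fence from the end of each pass to the beginning of the next. While the human
crosses the line $X=L$, the marker trails her along the partner strand.
\end{lemma}

\begin{proof}
We first give an itinerary in which both travel along the spine itself, and in which the
angle between the line of sight and the marker's headings is always less than $25\dg$.

Put $q_0=(1/2,0)$ and $w_0=0$. For $j=1,\dots,m-s$, the human walks from $q_{j+s-1}$ to
$q_{j+s}$ while the marker waits at $q_{j-1}$, and then the marker runs to $q_j$. During
the wait, the marker's headings are within $1\dg$ of $w_{j-1}$ and $w_j$, and the human's
vertices have letters $w_{j+s-1}$ and $w_{j+s}$. During the run, the headings are within
$1\dg$ of $w_{j-1}$, $w_j$, or $w_{j+1}$, and the human's letter is $w_{j+s}$. By
\eqref{E:shift}, the letters being compared differ by at most $20\dg$. The human is more
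than $100$ times as far from the origin as the marker, so at each of her vertices the line
of sight is within $1\dg$ of her letter. The angle is therefore less than $25\dg$.

Now the marker is at $q_{m-s}$ and the human is at $q_m$. The letters $w_{m-s},\dots,w_m$
are all zero, so the spine is straight between them, and the marker runs until it is $1/4$
behind the human. From here on the two take turns advancing, staying between $1/4$ and
$1/2$ apart along the spine. There is at most one vertex between them, so the angle is at
most $11\dg$. When the marker reaches the mirror image of $(1/2,0)$, it waits while the
human walks to the mirror image of $(-1/2,0)$.

Finally, we move the human and the marker from the spine to their two partner strands. As
$\e\to0$, their positions change by amounts that tend to zero, while their distance stays
at least $1/5$. The marker meets no tangle, and its headings change by less than $16\dg$,
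even in the drivers. So the angle stays below $45\dg$, and we have a fence.
\end{proof}

\subsection{Around an end}\label{S:pass}

Consider a pass with index $k$. Throughout the pass, the marker stays within distance $2$
of the origin. When the human is on a spoke with letter $\theta$, the line of sight is
therefore within $2\dg$ of $u(\theta)$. So every edge that carries no gate, and whose
letter is within $80\dg$ of $\theta$ modulo $\tau$, is forward. By convexity, the marker
may wait on such an edge while the human walks between consecutive spokes that both
satisfy this condition.

We say that the marker \EMPH{rides} a branch with offset $o$ if, whenever the human reaches
the outer end of a spoke with letter $\theta$, the marker runs to an interior point of the
edge of that branch with letter $\theta+o$. Away from the gates, riding gives a fence. The
marker rides branch $\nu$ during stretch $\nu$, starting with offset $o_{\nu-1}$ and
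finishing with offset $o_\nu$. It remains to describe the exceptional moments.

\paragraph{Entering.}
The marker runs to a point just before its tangle. It waits there, heading in the negative
$X$-direction, while the human rounds her hairpin and returns to $X=-1/2$ on strand $k$.
She then walks past the tangle at a distance of at least $\e/2$, which is much larger than
$\rho$, and on to her first spoke. Up to arbitrarily small errors, the line of sight turns
monotonically from $180\dg$ to $0$ if the pass is high, and from $-180\dg$ to $0$ if it is
low.

The marker advances by one edge for every $10\dg$ of this rotation. In a low pass, it
arrives at the edge with letter $o_0$. In a high pass, it stops at the bottom of the notch,
which has letter $o_0+80\dg$, and waits there until the human's letter is $80\dg$. In both
cases it can now ride the first branch with offset $o_0$.

\paragraph{Own gates.}
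We describe an ascending stretch, with range $[z-\tau,z]$; descending stretches are
symmetric. From the human's first arrival at the letter $z$ until the end of the round
trips, a marker riding with offset $o$ stops one edge short of the edges with letters
$z-\tau+o$ and $z+o$. This keeps it out of its own gates. Since $|o|\le\tau$,
Table~\ref{Tab:gates} shows that it meets no foreign gate either. During a group that has
no gate assigned to it, the marker simply rides in this way.

Now consider a group that has a gate. If $o$ is the current offset, the gate has letter
$z+o$. Let $T_1,\dots,T_M$ be its tolls, in order. The itinerary has a break here, and we
describe the two sides of the break separately. Both depend on a choice of toll $T_c$ and
of a tooth.

\emph{Before the break}, choose an odd $i$. The marker rides with offset $o$ until the human
is at the outer end of the first spoke of the $c$th swing. She is then on the axis ahead of
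the gate, so by Lemma~\ref{L:gate}(a) the marker can run to $r_i$. By
Lemma~\ref{L:gate}(b), it can wait there until she reaches the end of $T_c$.

\emph{After the break}, choose an even $i$. By Lemma~\ref{L:gate}(b), the marker can wait at
$r_i$ from the start of $T_c$ until the human reaches the end of the swing. She is again on
the axis ahead of the gate, so the marker can run out of the gate to the next edge, which has
letter $z+o+10\dg$. Her letter is now $z-\tau$. So the marker can continue by riding with
offset $o+\tau$.

After the round trips, the marker has crossed $n_\nu$ gates, and its offset is $o_\nu$.

\paragraph{Foreign gates.}
When the ride reaches the last edge before a foreign gate, the marker waits there until the
human enters the driver of that gate. It crosses the gate by Lemma~\ref{L:gate}(c), runs on
to the next edge, and resumes the ride. During the waits before and after the gate, the
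letters involved differ by at most $20\dg$ modulo $\tau$.

\paragraph{The peaks and the valley.}
The peaks have letters $t_1+o_1$ and $t_3+o_3$. So the ride arrives at each peak exactly when
the human's letter is extreme, and it continues on the next branch.

The valley needs more care, because the two passes through a hairpin cross it in opposite
directions. Let $k<\bar k$ be their indices. Every line that meets the valley at a right
angle passes within $5\e$ of the origin and has direction $t_2+(k+\bar k)\e/2$. The spokes
with letter $t_2$ on strands $k$ and $\bar k$ lie on rays from the origin with directions
$t_2+k\e$ and $t_2+\bar k\e$, at distance at least $100$ from the origin. Since
$100\sin(\e/2)>5\e$, they lie on opposite sides of every such line. The spoke of strand $k$
is on the side toward $u(t_2-90\dg)$, and the spoke of strand $\bar k$ is on the side toward
$u(t_2+90\dg)$. These are, up to $O(\e)$, the headings of the valley in the respective passes.
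Thus \emph{in both passes} the valley is forward while the human is on her spoke with letter
$t_2$.

In the pass with the smaller index, the marker rides down to the letter $t_2+o_2$. While the
human stands at the end of her spoke with letter $t_2$, it runs down to the valley and up to
the edge of the third branch with letter $t_2+o_2$. All the edges on the way, other than the
valley, are within $80\dg$ of her letter. In the pass with the larger index, the ride reaches
the valley when the human's letter is $t_2+90\dg$. The marker waits there while her letter
goes down to $t_2$ and back up to $t_2+90\dg$. In both cases, the marker then rides the third
branch with offset $o_2$.

\paragraph{Leaving.}
The marker rides the fourth branch with offset $o_4=0$ down to the letter $0$, and it waits
until the human's letter is $-30\dg$. All its remaining letters are in $[-100\dg,0]$. So it
can run through the notch, if there is one, and along its outgoing strand to $X=1/2$. There it
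waits until the human reaches the end of the $s$th spoke. This ends the pass.

\subsection{Windows}

For each gate of each pass in our orientation, its \EMPH{window} is the open interval of values
of $x$ covered by its group of round trips, from the inner end of the first spoke to the inner
end of the last. Windows are disjoint, have length at most $2R$, and form a doubly infinite
periodic sequence. We also regard tolls as intervals of values of $x$. Joining the itineraries
above, we obtain the following.

\begin{lemma}\label{L:windows}
Let $W$ and $W'$ be consecutive windows, with tolls $T_c$ and $T'_c$ and teeth $r_i$ and
$r'_i$. For all $c,c'\in\{1,\dots,M\}$, every even $i$, and every odd $i'$, there is a fence
from the left end of $T_c$ to the right end of $T'_{c'}$ with the following properties.
\begin{enumerate}
\item[(a)] It is horizontal at height $r_i$ over $T_c$, and at height $r'_{i'}$ over $T'_{c'}$.
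\item[(b)] Outside $W\cup W'$, it does not depend on $c$, $c'$, $i$, or $i'$.
\item[(c)] Over every toll $T'_d$ with $d<c'$, it lies below the height $r'_1$.
\end{enumerate}
All these fences lie in the strip $x<y<x+\ell$. The starting configuration is outside every
window and above the fences that pass its value of $x$.
\end{lemma}

\begin{proof}
Properties (a) and (b) hold by construction. Property (c) holds because the marker does not
enter the gate of $W'$ before swing $c'$. By Lemma~\ref{L:travel}, we can choose the parameter
of the marker so that, when the human is at her starting point, the marker is just behind the
puppy. A fence cannot meet the lines $y=x$ and $y=x+\ell$, on which the line of sight vanishes.
Consecutive fences meet the same gate over the same toll, and the toll and the gate lie on
different strands. Hence all the fences lie in the same strip.
\end{proof}

\section{Counting reversals}\label{S:count}

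\begin{proposition}\label{P:main}
On the track of Section~\ref{S:track}, from the starting configuration, every successful strategy
makes at least $M(N-2)$ reversals and walks a distance of at least $100M(N-2)$ during a single
visit to some arc of length at most $2R$.
\end{proposition}

\begin{proof}
A successful strategy reaches one of the lines $y=x$ and $y=x+\ell$. Reversing the orientation of
the track and replacing $(x,y)$ by $(-x,\ell-y)$ exchanges these two lines, and
Section~\ref{S:fences} applies to both orientations. So we may assume that the strategy reaches
the line $y=x$.

We maintain a \emph{current} fence from Lemma~\ref{L:windows}, such that the configuration is
above it. Whenever the human is outside all windows, we let the current fence be the one with
$c=c'=1$, $i=N$, and $i'=N-1$. This is allowed by property (b), and it is allowed at the start.
By Lemma~\ref{L:fence}, the configuration stays above the current fence until the human reaches
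one of its ends. At that moment she is at an end of a toll $T_c$ in some window, and $y\ge r_i$
for the tooth used by that end of the fence. We then \emph{switch} to a new fence.
\begin{itemize}
\item If $i>1$, we take a fence that extends to the other side of $T_c$ and has height $r_{i-1}$
over $T_c$. It exists because $i$ and $i-1$ have opposite parities, and the configuration is above
it by property (a).
\item If $i=1$ and $c<M$, we take a fence that ends at height $r_{N-1}$ over $T_{c+1}$. The
configuration is above it by property (c).
\end{itemize}
As long as there is a current fence, we have $y>x$. So at some moment we must be unable to switch,
which means that $c=M$ and $i=1$.

Consider the visit to a window during which this happens. When the human entered the window, the
current fence used the toll $T_1$ and the tooth $r_N$ or $r_{N-1}$. So during this visit, for each
$c=1,\dots,M$ in turn, she reached an end of $T_c$ with $i=N-1,N-2,\dots,1$. For odd $i$ this was
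the right end, and for even $i$ it was the left end. Thus for each $c$ she reversed at least $N-2$
times and crossed $T_c$ at least $N-2$ times. Tolls have length at least $100$, and the window has
length at most $2R$.
\end{proof}

Recall that the track has $O(M+N)$ vertices and length between $8L$ and $9L$, that $R$ depends only
on $M$, and that $L\ge2R$ is arbitrary. Our theorems follow from three choices of parameters.

\begin{proof}[Proof of Theorem~\ref{T:tight}]
The upper bounds are Proposition~\ref{P:upper}. With $M=N$, the track has $O(N)$ vertices and forces
$N(N-2)$ reversals. With $M=1$ and $L=2R$, the track has $O(N)$ vertices and its length is at most
the absolute constant $18R$. It forces a walk of length $100(N-2)$, which is $\Omega(N)$ laps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:oblivious}]
Take $M=1$ and $N=4$, so that $R$ and the number of vertices are absolute constants, and choose $L$
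so large that $2R<8\delta L$. Every successful strategy reverses twice during one visit to an arc of
length less than $\delta\ell$, so some leg between two reversals is shorter than $\delta$ laps. For the
last claim, take $\delta$ smaller than every leg in the list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
Take $M=1$, $L=2R$, and $N$ large. Up to translation by $(\ell,\ell)$, Lemma~\ref{L:windows} provides
finitely many fences for each orientation, and each is a compact set of forward configurations.
Convolve $\gamma$ with a narrow bump function. The result is a smooth simple closed curve, uniformly
close to $\gamma$, whose derivative at $y$ is a convex combination of the headings of $\gamma$ near
$y$. If the bump is narrow enough, then on every fence the line of sight still has positive inner
product with this derivative. The same is true after a $C^1$-small perturbation that makes the curve
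generic. So the fences are still fences, and the proof of Proposition~\ref{P:main} applies unchanged,
apart from arbitrarily small changes in the lengths.
\end{proof}

\section{Further questions}

We have made no attempt to save vertices, and the constant $n_0$ produced by our construction is in
the millions. What is the smallest polygon on which walking forward and walking backward both fail?

Our spine also winds many times around its ends, and its edges grow exponentially. It would be
interesting to know which of these features are necessary. Two laps are enough on orthogonal
polygons~\cite{puppies}. Is a constant number of laps enough on star-shaped or monotone polygons? Can
$\Omega(n^2)$ reversals be forced by a polygon with integer coordinates of polynomial size?

Theorem~\ref{T:tight} shows that any algorithm that lists the reversals of a successful strategy needs
$\Omega(n^2)$ time in the worst case. The strategies that open our gates are long but very repetitive,
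however. Does every polygon admit a successful strategy with an implicit description of near-linear
size, and can one be found in subquadratic time?

Finally, a slow puppy can simply be outrun. How do the worst-case numbers of laps and reversals grow
with the ratio between the speed of the puppy and the speed of the human?

\begin{thebibliography}{9}

\bibitem{abel}
Z.~Abel, H.~A. Akitaya, E.~D. Demaine, M.~L. Demaine, A.~Hesterberg, M.~Korman, J.~S. Ku, and
J.~Lynch. Negative instance for the edge patrolling beacon problem. arXiv:2006.01202, 2020.

\bibitem{puppies}
M.~Abrahamsen, J.~Erickson, I.~Kostitsyna, M.~L\"offler, T.~Miltzow, J.~Urhausen, J.~Vermeulen, and
G.~Viglietta. Chasing puppies: Mobile beacon routing on closed curves. In \emph{Proc.\ 37th
International Symposium on Computational Geometry}, LIPIcs 189, pages 5:1--5:19, 2021.
arXiv:2103.09811.

\bibitem{biro}
M.~Biro. \emph{Beacon-Based Routing and Guarding}. PhD thesis, Stony Brook University, 2013.

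\bibitem{bikm}
M.~Biro, J.~Iwerks, I.~Kostitsyna, and J.~S.~B. Mitchell. Beacon-based algorithms for geometric
routing. In \emph{Proc.\ Algorithms and Data Structures Symposium (WADS)}, pages 158--169, 2013.

\bibitem{bls}
F.~Brunck, M.~L\"offler, and R.~I. Silveira. A curve with rotation number one that is not universal
for beacon routing. As described in~\cite{oos}.

\bibitem{cr}
J.~C. Culberson and G.~J.~E. Rawlins. Turtlegons: Generating simple polygons for sequences of angles.
In \emph{Proc.\ 1st Symposium on Computational Geometry}, pages 305--310, 1985.

\bibitem{efkt}
A.~Efrat, R.~Fulek, S.~Kobourov, and C.~D. T\'oth. Polygons with prescribed angles in 2D and 3D.
\emph{Journal of Graph Algorithms and Applications}, 26(3):363--380, 2022.

\bibitem{kr}
B.~Kouhestani and D.~Rappaport. Edge patrolling beacon. In \emph{Abstracts from the 20th Japan
Conference on Discrete and Computational Geometry, Graphs, and Games}, pages 101--102, 2017.

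\bibitem{oos}
J.~Ockenfels, Y.~Okamoto, and P.~Schnider. Chasing puppies on orthogonal straight-line plane graphs.
arXiv:2503.05216, 2025.

\end{thebibliography}

\end{document}
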